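\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\title[Orderable lattices on the ball]{On the residual torsion-free nilpotence
and the orderability of lattices on the complex ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{tm}{Theorem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}^1}
\newcommand{\z}{\zeta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{abstract}
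We prove that three commensurability classes of lattices in $\PU(2,1)$ contain
residually torsion-free nilpotent, hence bi-orderable, groups. They are the
classes of the Gauss and Eisenstein Picard modular groups and the cocompact
class of the Cartwright--Steger surface. We also find a left-orderable
non-arithmetic lattice.

To our knowledge no lattice in $\PU(n,1)$, $n\ge2$, was known to be
bi-orderable, and the only left-orderable ones were in the cocompact arithmetic
class treated by I.~Agol and M.~Stover (2023). The proof deforms a
representation containing the Deligne--Mostow monodromy into one with virtually
unipotent image.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $\Gamma$ be a lattice in $\PU(n,1)$, $n\ge2$, the automorphism group of the
complex $n$-ball. We ask whether $\Gamma$ can have the following properties,
each of which implies the next (see \cite{CR}):
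\begin{itemize}
\item \emph{residually torsion-free nilpotent}: every element other than $1$
survives in a torsion-free nilpotent quotient;
\item \emph{bi-orderable}: there is a total order invariant under left and
right multiplication;
\item \emph{locally indicable}: every non-trivial finitely generated subgroup
maps onto $\Z$;
\item \emph{left-orderable}: there is a total order invariant under left
multiplication.
\end{itemize}
For a countable group the last property amounts to a faithful action on the
real line by increasing homeomorphisms.

The following is known for lattices in semisimple Lie groups.
\begin{enumerate}
\item If the real rank is at least two and the center is finite, no irreducible
lattice is left-orderable (B.~Deroin and S.~Hurtado \cite{DH}).
\item Cocompact real hyperbolic lattices which have dimension three, or are
arithmetic of simplest type, virtually embed in right-angled Artin groups
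(\cite{Ag}, \cite{BHW}). So they virtually have all four properties. Complex
hyperbolic lattices admit no such embedding. In the cocompact case this is
shown by P.~Py \cite{Py}, and otherwise the cusp groups prevent it.
\item I.~Agol and M.~Stover \cite{AS} found a cocompact arithmetic lattice in
$\PU(2,1)$ which is RFRS, and therefore locally indicable. The introduction of
\cite{DH} records it as the only complex hyperbolic lattice known to be
left-orderable.
\item The RFRS condition does not give a bi-invariant order, and it fails for
every non-uniform lattice in $\PU(n,1)$ (\cite{AS}). The method of \cite{AS}
rests on a large commensurator, so it does not reach non-arithmetic lattices.
\end{enumerate}

We show that the strongest of the four properties does occur in $\PU(2,1)$,
both for cocompact and for non-uniform lattices. We construct a representation
over an integral domain with two special members. The first contains the
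defining representation of the lattice, and this forces faithfulness. The
second is virtually unipotent, and the expansion around it gives the nilpotent
quotients. This last step is the argument of W.~Magnus for free groups, in the
form in which I.~Marin \cite{Ma} applied it to pure Artin groups. The
difficulty is to find the family, because the defining representation is
itself rigid. The steps are as follows.

Section 1. We recall four Deligne--Mostow lattices, as quotients of a mapping
class group of the five-punctured sphere.

Section 2. We let the mapping class group act on twisted cohomology, and give a
condition under which the action descends to the lattice.

Section 3 contains the central construction. It is an explicit irreducible
family of local systems of rank three or four satisfying this condition, with
two degenerate members.

Section 4. We use the first degenerate member to prove faithfulness.

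Section 5. We study the monodromy of the second degenerate member.

In Section 6 we obtain the main theorem (Theorem \ref{main}): the lattices in
$\PU(2,1)$ defined by Hermitian forms over $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ and
$\Q(e^{2\pi\sqrt{-1}/12})$ are virtually residually torsion-free nilpotent. It
follows that they virtually act faithfully on the interval and the circle by
$C^1$ diffeomorphisms (Corollary \ref{cororder}). The same construction gives a
left-orderable non-arithmetic lattice (Theorem \ref{nonarith}).

\section{The configuration space and four lattices}\label{secconf}
The material of this section is due to P.~Deligne and G.~D.~Mostow
(\cite{DM}, \cite{Mo}); see also \cite{Th}. Fix distinct points $x_1,x_2,x_3$
of $\pr$. Let $M$ be the space of unordered pairs $\{z_1,z_2\}$ of distinct
points of $\pr-\{x_1,x_2,x_3\}$. Choose a base pair and set
\[
S=\pr-\{x_1,x_2,x_3,z_1,z_2\},\qquad G=\pi_1(M),
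\]
\[
F=\pi_1(S)=\langle g_1,g_2,g_3,h_1,h_2\ :\ g_1g_2g_3h_1h_2=1\rangle ,
\]
where $g_i$ and $h_j$ are positive loops around $x_i$ and $z_j$. We identify
$G$ with the group of orientation preserving mapping classes of $S$ which fix
each $x_i$. It is a subgroup of $\mathrm{Out}(F)$. The following elements of
$G$ are well defined up to conjugacy:
\begin{itemize}
\item $\sigma$, the half twist in a disc with the punctures $z_1,z_2$;
\item $\tau_i$, the Dehn twist around a disc with the punctures $x_i,z_1$;
\item $\delta_i$, the Dehn twist around a disc with the punctures
$x_i,z_1,z_2$.
\end{itemize}
They are the loops around the collisions of two of the five points. For
$\delta_i$ the colliding points are the two $x_j$ with $j\ne i$.

Give $x_i$ the weight $\mu_i$ and give both $z_j$ the weight $\mu_0$, as in
Table \ref{weights}. The five weights have sum $2$. The table also lists
\[
k_0=\frac{2}{1-2\mu_0},\qquad k_i=\frac1{1-\mu_i-\mu_0},\qquad
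l_i=\frac1{\mu_i+2\mu_0-1}\qquad(i=1,2,3),
\]
where $l_i$ is defined only if its denominator is positive.
\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
case & $d$ & $d\mu_0$ & $(d\mu_1,d\mu_2,d\mu_3)$ & $k_0$ & $(k_1,k_2,k_3)$ &
$(l_1,l_2,l_3)$\\ \hline
I & 12 & 2 & $(6,7,7)$ & 3 & $(3,4,4)$ & --\\
II & 4 & 1 & $(2,2,2)$ & 4 & $(4,4,4)$ & --\\
III & 6 & 1 & $(3,3,4)$ & 3 & $(3,3,6)$ & --\\
IV & 12 & 4 & $(6,5,5)$ & 6 & $(6,4,4)$ & $(6,12,12)$\\ \hline
\end{tabular}
\end{center}
\caption{}\label{weights}
\end{table}

In each case put $\z=\exp(2\pi\sqrt{-1}/d)$ and $t=\z^{d\mu_0}$. Let $\chi$ be
the character of $F$ with $\chi(g_i)=\z^{d\mu_i}$ and $\chi(h_j)=t$. The group
$G$ acts projectively on the three-dimensional space $\mathrm{H}^1(F,\chi)$.
We write
\[
\theta:G\longrightarrow \mathrm{PGL}(\mathrm{H}^1(F,\chi)),\qquad
\Gamma=\theta(G).
\]
The integrality of $k_0,k_i,l_i$ is Mostow's condition $\Sigma$INT.

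\begin{tm}[\cite{DM}, \cite{Mo}]\label{tmDM}
(1) The group $\Gamma$ is a lattice in $\PU(2,1)$. It is cocompact in cases I
and IV, and non-uniform in cases II and III.

(2) The period map identifies the covering of $M$ belonging to $\ker\theta$
with the complement in the ball of a locally finite family of complex lines.
These lines correspond to the collisions of two points of total weight less
than $1$. The local monodromies $\theta(\sigma)$, $\theta(\tau_i)$ and, in case
IV, $\theta(\delta_i)$ have the orders $k_0$, $k_i$ and $l_i$.
\end{tm}

The ball is simply connected, so the fundamental group of this complement is
generated by loops around the lines. This gives the following.

\begin{cor}\label{presentation}
The kernel of $\theta$ is the normal closure of $\sigma^{k_0}$, the
$\tau_i^{k_i}$ and, in case IV, the $\delta_i^{l_i}$.
\end{cor}

In cases I--III the quotient orbifold comes from a conic with three tangent
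lines in $\mathbb{P}^2$; see \cite{Ul} for this description.

\begin{rem}[see {\cite[\S12]{DM}}]\label{remarith}
The group $\Gamma$ preserves a Hermitian $\Z[\z]$-lattice of rank three. The
conjugate of the form under $\z\mapsto\z^s$ is definite exactly when the
fractional parts of $s$ times the five weights have sum $1$ or $4$. For $s=5$
this sum is $4$ in case I and $2$ in case IV. So in cases I, II and III the
group $\Gamma$ has finite index in the projective unitary group of the
Hermitian lattice. In case IV it is one of the non-arithmetic lattices of
\cite{DM}.
\end{rem}

\section{The twisted cohomology and its monodromy}\label{seccoh}
We replace $\chi$ by representations of higher rank. The construction is a
version of the Long--Moody construction \cite{Lo} and of Katz's middle
convolution \cite{Ka}; the two are compared in \cite{HN}. We prove what we
need directly, since we work over a ring.

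Let $N\subset F$ be the normal closure of $h_1$ and $h_2$. The quotient $F/N$
is free on any two of the $g_i$. Let $\cA$ be the group of automorphisms of $F$
which represent an element of $G$ and induce the identity on $F/N$. The pure
mapping class group of the three-punctured sphere is trivial, and $F/N$ has
trivial center. Hence we have an exact sequence
\[
1\longrightarrow N\longrightarrow\cA\longrightarrow G\longrightarrow1,
\]
in which $N$ acts by inner automorphisms. For $\varphi\in\cA$ we can write
\begin{equation}\label{conjN}
\varphi(g_i)=n_ig_in_i^{-1}\qquad\text{with } n_i\in N.
\end{equation}
Indeed, a conjugating element commutes with $g_i$ in $F/N$. It is therefore a
power of $g_i$ modulo $N$, and this power may be removed.

\begin{defin}
Let $R$ be a commutative $\C$-algebra. An admissible module is a free
$R$-module $V$ of finite rank with a representation $\rho:F\to\GL(V)$ such that
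$\rho(h_1)$ and $\rho(h_2)$ are the scalar $t$. We set
$H(V)=\mathrm{H}^1(F,V)$.
\end{defin}

Since $t\ne1$, a class in $H(V)$ contains a unique cocycle $c$ with $c(h_1)=0$.
As $F$ is free on $g_1,g_2,g_3,h_1$, the values $c(g_i)$ give an isomorphism
$H(V)\cong V^3$. In particular $H$ is exact on admissible modules and commutes
with change of the ring. We define
\[
P(V)=\{[c]\in H(V)\ :\ c(g_i)\in(\rho(g_i)-1)V\ \ (i=1,2,3)\}
\cong\bigoplus_{i=1}^3(\rho(g_i)-1)V .
\]

The representation $\chi^{-1}\rho$ factors through $F/N$, and $\cA$ preserves
$\chi$. So $\rho\circ\varphi=\rho$ for $\varphi\in\cA$, and $\cA$ acts
$R$-linearly on $H(V)$ by $c\mapsto c\circ\varphi^{-1}$. This action is
functorial in $V$. Let $T$ be the finite group of scalars generated by $t$.

\begin{lem}\label{lemscalar}
The subgroup $N\subset\cA$ acts on $H(V)$ with image $T$. The submodule $P(V)$
is stable under $\cA$, and $\cA$ acts on $H(V)/P(V)$ through a finite group.
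\end{lem}
\begin{proof}
Every cocycle satisfies
\begin{equation}\label{cocycle}
c(n\gamma n^{-1})=\rho(n)c(\gamma)+\bigl(1-\rho(n\gamma n^{-1})\bigr)c(n)
\qquad(n,\gamma\in F).
\end{equation}
If $n\in N$, then $\rho(n)\in T$ and the last term is a coboundary as a
function of $\gamma$. This proves the first assertion. By (\ref{conjN}) and
(\ref{cocycle}),
\[
c(\varphi(g_i))\equiv\rho(n_i)c(g_i)\mod(\rho(g_i)-1)V .
\]
So $P(V)$ is stable, and $\varphi$ acts on each of the three summands
$V/(\rho(g_i)-1)V$ of the quotient by an element of $T$.
\end{proof}

We thus have a homomorphism
\[
\theta_V:G\longrightarrow\Aut_R(P(V))/T .
\]
For $k\ge1$ put $S_k(X)=1+X+\cdots+X^{k-1}$.

\begin{lem}\label{lemtwist}
Let $V$ be an admissible module.

(1) We have $\theta_V(\sigma)^{k_0}=1$.

(2) If $(\rho(g_i)-1)\,S_k(t\rho(g_i))=0$, then $\theta_V(\tau_i)^k=1$.

(3) If $S_l(t^2\rho(g_i))=0$, then $\theta_V(\delta_i)^l=1$.
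\end{lem}
\begin{proof}
Move the disc in question off the base point. Then $F$ is generated by loops
outside the disc and by loops around the punctures inside it. The twist is
represented by an automorphism $\varphi$ which fixes the former. The formulas
below show that $\varphi\in\cA$.

(1) The inner loops $h,h'\in N$ are sent to $hh'h^{-1}$ and $h$. So
$c\mapsto c\circ\varphi$ changes only the two values $c(h),c(h')$, by the
matrix
\[
\begin{pmatrix}1-t&t\\1&0\end{pmatrix}.
\]
Its eigenvalues are $1$ and $-t=\exp(-2\pi\sqrt{-1}/k_0)$, so it has order
$k_0$.

(2) Let $g$ and $h$ be the inner loops, conjugate to $g_i$ and $h_1$. After
inverting $\varphi$ if necessary, it conjugates both by $q=gh$. Represent a
class in $P(V)$ by a cocycle with $c(h)=0$. By (\ref{cocycle}) we have
$c(g)\in(\rho(g)-1)V$. Since $c(q)=c(g)$ and $\rho(q)=t\rho(g)$, the hypothesis
gives
\[
c(q^k)=S_k(\rho(q))c(g)=0,\qquad \rho(q^k)c(g)=c(g).
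\]
Now (\ref{cocycle}) with $n=q^k$ shows that $c\circ\varphi^k$ and $c$ agree on
$g$ and on $h$. Hence they are equal.

(3) Here $\varphi^{\pm1}$ conjugates three inner loops $g,h,h'$ by $q=ghh'$,
and $\rho(q)=t^2\rho(g)$. The hypothesis gives $\rho(q^l)=1$ and
$c(q^l)=S_l(\rho(q))c(q)=0$. We conclude by (\ref{cocycle}) again.
\end{proof}

Combining this with Corollary \ref{presentation}, we get the following.

\begin{prop}\label{propdescend}
Suppose that for $i=1,2,3$
\begin{equation}\label{condition}
(\rho(g_i)-1)\,S_{k_i}(t\rho(g_i))=0,\qquad\text{and in case IV also}\quad
S_{l_i}(t^2\rho(g_i))=0.
\end{equation}
Then $\theta_V$ factors through $\Gamma$.
\end{prop}

\section{A family of local systems}\label{secfamily}
\subsection{Pairs of triangular matrices}
Let $a_1,\dots,a_r$ and $b_1,\dots,b_r$ be the powers of $\z$ whose exponents
are given in Table \ref{diagonals}. The table also specifies a set $J$ of two
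consecutive indices.
\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
case & $r$ & exponents of the $a_i$ & exponents of the $b_i$ & $J$\\ \hline
I & 4 & $(7,0,4,1)$ & $(7,8,4,1)$ & $\{2,3\}$\\
II & 3 & $(2,0,0)$ & $(2,2,0)$ & $\{1,2\}$\\
III & 3 & $(3,1,0)$ & $(4,4,0)$ & $\{1,2\}$\\
IV & 4 & $(5,0,2,11)$ & $(5,4,2,11)$ & $\{2,3\}$\\ \hline
\end{tabular}
\end{center}
\caption{}\label{diagonals}
\end{table}

In all cases we have
\begin{equation}\label{ab}
\begin{split}
&b_r=-a_1,\qquad a_1\ne a_2,\qquad a_2\ne b_2,\qquad b_2\ne b_r,\\
&a_i=b_i\quad\text{if } i\notin J\text{ or }2<i<r.
\end{split}
\end{equation}

For $w={}^t(w_1,\dots,w_r)\in\C^r$ and $v_1,\dots,v_r\in\C^2$, put
\[
s_i=\sum_{j>i}w_jv_j-\sum_{j<i}w_jv_j .
\]
Our parameter space is
\[
\Omega=\{(w,v_1,\dots,v_r)\in\C^{3r}\ :\ \det(v_i,s_i)\ne0\ \text{ for all }i\}.
\]
It is not empty, as we shall see in Lemma \ref{lembeta}. From now on $R$ is
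the coordinate ring of $\Omega$. It is a Noetherian domain.

On $\Omega$ there are unique linear forms $u_i$ on $\C^2$, with coefficients
in $R$, such that
\begin{equation}\label{defu}
u_i(v_i)=b_i-a_i,\qquad u_i(s_i)=-(a_i+b_i)w_i .
\end{equation}
Define a lower triangular matrix $A$ and an upper triangular matrix $B$ in
$\GL_r(R)$ by
\[
A_{ii}=a_i,\quad A_{ij}=-u_i(v_j)\ \ (j<i),\qquad
B_{ii}=b_i,\quad B_{ij}=u_i(v_j)\ \ (j>i).
\]
By the first equation of (\ref{defu}), $B-A$ is the matrix $(u_i(v_j))$. The
$i$-th entry of $(A+B)w$ is $(a_i+b_i)w_i+u_i(s_i)$. So at every point of
$\Omega$,
\begin{equation}\label{rank}
\operatorname{rank}(B-A)\le2,\qquad (A+B)w=0,\qquad w\ne0 .
\end{equation}
Let $V=R^r$ be the admissible module defined by
\[
\rho(g_1)=BA^{-1},\qquad\rho(g_2)=A,\qquad\rho(g_3)=t^{-2}B^{-1},\qquad
\rho(h_1)=\rho(h_2)=t .
\]

\begin{prop}\label{propfamily}
The module $V$ satisfies (\ref{condition}).
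\end{prop}
\begin{proof}
It suffices to check this at each point of $\Omega$. By (\ref{rank}), the image
of $BA^{-1}-1$ lies in a plane, and $BA^{-1}$ has the eigenvalue $-1$. The
matrix $BA^{-1}$ preserves this plane and is the identity on the quotient. So
its eigenvalues on the plane are $-1$ and $\nu=-\prod_i b_i/a_i$, and it is
annihilated by $(X-1)(X+1)(X-\nu)$. The triangular matrices $\rho(g_2)$ and
$\rho(g_3)$ are annihilated by their characteristic polynomials. The roots of
these three polynomials, with multiplicity, are the $\z^e$ with the following
exponents $e$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
case & $t$ & $\rho(g_1)$ & $\rho(g_2)$ & $\rho(g_3)$\\ \hline
I & $\z^2$ & $0,2,6$ & $0,1,4,7$ & $0,1,4,7$\\
II & $\z$ & $0,0,2$ & $0,0,2$ & $0,0,2$\\
III & $\z$ & $0,1,3$ & $0,1,3$ & $0,0,4$\\
IV & $\z^4$ & $0,6,10$ & $0,2,5,11$ & $0,2,5,11$\\ \hline
\end{tabular}
\end{center}
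Delete one $0$ from the list for $\rho(g_i)$. For the remaining exponents, the
numbers $t\z^e$ are distinct $k_i$-th roots of unity different from $1$. Hence
the polynomial divides $(X-1)S_{k_i}(tX)$. In case IV the numbers $t^2\z^e$,
for the whole list, are distinct $l_i$-th roots of unity different from $1$.
Hence the polynomial also divides $S_{l_i}(t^2X)$.
\end{proof}

\subsection{Two degenerate members}
We write $V_\alpha$ for the fibre of $V$ at a point $\alpha\in\Omega$, and
$e_1,\dots,e_r$ for the standard basis. By (\ref{defu}),
\begin{equation}\label{row}
\begin{split}
&\text{if $w_i=0$ and $a_i=b_i$, then $u_i=0$,}\\
&\text{and the $i$-th rows of $A$ and $B$ are both $a_i\,{}^te_i$.}
\end{split}
\end{equation}

\begin{lem}\label{lemalpha}
There is a point $\alpha\in\Omega$ such that $V_\alpha$ contains the character
$\chi$ as a submodule.
\end{lem}
\begin{proof}
Take $w=e_1+e_2+e_r$ and $v_i=(\xi_i,\eta_i)$, where
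\[
\xi_1=a_2-a_1,\qquad\xi_2=b_2-a_2,\qquad\xi_r=b_r-b_2,
\]
and $\xi_3=1$ if $r=4$. All the $\xi_i$ are non-zero by (\ref{ab}). Each $s_i$
is a non-empty sum of vectors $\pm v_j$ with $j\ne i$. So $\det(v_i,s_i)$ is a
non-zero linear form in $\eta_1,\dots,\eta_r$, and a general choice of the
$\eta_i$ gives a point $\alpha\in\Omega$.

We have $s_2=v_r-v_1$ and $\xi_r-\xi_1=-(a_2+b_2)$. Hence $u_2$ is the first
coordinate on $\C^2$. We now compute $Aw$:
\begin{itemize}
\item its first entry is $a_1$;
\item its second entry is $a_2-\xi_1=a_1$;
\item if $r=4$, its third entry is $0$ by (\ref{row});
\item its last entry is that of $-Bw$, namely $-b_r=a_1$.
\end{itemize}
Thus $Aw=a_1w$ and $Bw=-a_1w=b_rw$. The loops $g_1,g_2,g_3$ act on $w$ by $-1$,
$a_1$, $t^{-2}b_r^{-1}$. By Tables \ref{weights} and \ref{diagonals} these are
the values of $\chi$.
\end{proof}

Let $[m_1,m_2,m_3]$ denote the admissible character $g_i\mapsto\z^{m_i}$.

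\begin{lem}\label{lembeta}
There is a point $\beta\in\Omega$ such that $V_\beta$ has a filtration by
submodules whose three graded pieces are as follows.
\begin{center}
\begin{tabular}{|c||ccc|}\hline
\rm I & $W$ & $[0,7,1]$ & $[0,1,7]$\\
\rm II & $[0,2,0]$ & $[2,0,0]$ & $[0,0,2]$\\
\rm III & $[1,3,0]$ & $[3,1,0]$ & $[0,0,4]$\\
\rm IV & $W$ & $[0,5,11]$ & $[0,11,5]$\\ \hline
\end{tabular}
\end{center}
Here $W$ has dimension two. Writing $J=\{j,j+1\}$, we have
\begin{equation}\label{matrixW}
A|_W=\begin{pmatrix}a_j&0\\-a_{j+1}-b_{j+1}&a_{j+1}\end{pmatrix},\qquad
B|_W=\begin{pmatrix}b_j&-a_j-b_j\\0&b_{j+1}\end{pmatrix}.
\end{equation}
\end{lem}
\begin{proof}
Take $w=e_j+e_{j+1}$, $v_{j+1}=(0,1)$, and $v_i=(1,0)$ for $i\ne j+1$. Then
$s_j=v_{j+1}$, $s_{j+1}=-v_j$, and $s_i=\pm(1,1)$ for $i\notin J$. So this is a
point $\beta$ of $\Omega$.

By (\ref{row}), the plane $W=\C e_j+\C e_{j+1}$ is a submodule. The quotient is
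the sum over $i\notin J$ of the characters on which both $A$ and $B$ act by
$a_i$. The equation $(A+B)w=0$ gives (\ref{matrixW}). In cases II and III we
have $a_2+b_2=0$, so both matrices in (\ref{matrixW}) are upper triangular, and
$W$ is an extension of two characters. All these characters are read off from
Table \ref{diagonals}.
\end{proof}

\section{The faithful representation}\label{secfaithful}
Let $\widetilde\Gamma$ be the image of $\cA$ in $\Aut_R(P(V))$. It contains
$T$.

\begin{prop}\label{propfaithful}
The homomorphism $\theta_V$ induces an isomorphism
$\Gamma\cong\widetilde\Gamma/T$.
\end{prop}
\begin{proof}
By Propositions \ref{propdescend} and \ref{propfamily} we have
$\ker\theta\subset\ker\theta_V$. Conversely, suppose that $\varphi\in\cA$ acts
on $P(V)$ by an element of $T$. Evaluation at $\alpha$ maps $P(V)$
equivariantly onto $P(V_\alpha)$. Since $\chi(g_i)\ne1$ for all $i$, we have
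$P(\chi)=\mathrm{H}^1(F,\chi)$. By Lemma \ref{lemalpha} this space is contained
in $P(V_\alpha)$. So $\varphi$ acts on $\mathrm{H}^1(F,\chi)$ as a scalar, and
its class lies in $\ker\theta$.
\end{proof}

Let $W_1,W_2,W_3$ be the graded pieces in Lemma \ref{lembeta}. Since $H$ is
exact, $H(V_\beta)$ has an $\cA$-stable filtration whose graded space is
\[
\gr H(V_\beta)=\bigoplus_{m=1}^3\Bigl(P(W_m)\oplus H(W_m)/P(W_m)\Bigr).
\]

\begin{prop}\label{propnilpotent}
Let $\mathcal U\subset\cA$ be a subgroup acting trivially on $\gr H(V_\beta)$.
Then the image of $\mathcal U$ in $\Gamma$ is residually torsion-free
nilpotent.
\end{prop}
\begin{proof}
Let $\mathfrak m\subset R$ be the maximal ideal of $\beta$, and write
$H=H(V)\cong R^{3r}$. We have equivariant isomorphisms
\[
\mathfrak m^jH/\mathfrak m^{j+1}H\cong
(\mathfrak m^j/\mathfrak m^{j+1})\otimes_\C H(V_\beta).
\]
So $\mathcal U$ acts on the finite-dimensional complex vector space
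$H/\mathfrak m^kH$ by unitriangular matrices in a suitable basis. The same
holds on the stable subspace
\[
P_k=P(V)/(P(V)\cap\mathfrak m^kH).
\]
Hence the image of $\mathcal U$ in $\GL(P_k)$ is torsion-free and nilpotent.

As $R$ is a Noetherian domain, $\bigcap_k\mathfrak m^kH=0$. An element acting
trivially on every $P_k$ therefore acts trivially on $P(V)$. So the image of
$\mathcal U$ in $\widetilde\Gamma$ is residually torsion-free nilpotent. In
particular it meets the finite group $T$ trivially, and by Proposition
\ref{propfaithful} it is isomorphic to the image in $\Gamma$.
\end{proof}

\section{The monodromy at the second degenerate member}\label{secbeta}
\subsection{The arithmetic cases}
Let $U$ be a complex representation of $F$ with finite image. Write the
eigenvalues of each of $g_1,g_2,g_3,h_1,h_2$ on $U$ in the form
$\exp(2\pi\sqrt{-1}\,\lambda)$ with $0\le\lambda<1$. Let $\wt(U)$ be the sum of
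these $5\dim U$ numbers $\lambda$.

\begin{lem}\label{lemfinite}
Let $U$ be an admissible module over $\C$ with finite image. Suppose that every
Galois conjugate $U'$ of $U$ satisfies $\wt(U')=\dim U$ or
$\wt(\overline{U'})=\dim U$. Then $\cA$ acts on $P(U)$ through a finite group.
\end{lem}
\begin{proof}
Let $F_0$ be the kernel of the representation and put $D=F/F_0$. Let $C\to\pr$
be the corresponding Galois covering, with $C$ smooth and compact. Restriction
identifies $H(U)$ with $\operatorname{Hom}(F_0,U)^D$. A cocycle representing a
class in $P(U)$ is a coboundary on the cyclic group generated by any loop
around a puncture. So it vanishes on the powers of such loops which lie in
$F_0$, and we get
\[
P(U)\subset(\mathrm{H}^1(C,\C)\otimes U)^D .
\]
An element of $\cA$ induces the identity on $D$. It therefore lifts to an
orientation preserving homeomorphism of $C$ commuting with $D$, and it acts on
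$P(U)$ through its action on $\mathrm{H}^1(C,\Z)$.

A conjugate $U'$ has no non-zero invariant vector, since $h_1$ acts by a scalar
different from $1$. The Chevalley--Weil formula \cite{CW} then says that the
two Hodge components of $(\mathrm{H}^1(C,\C)\otimes U')^D$ have the dimensions
\[
\wt(U')-\dim U,\qquad \wt(\overline{U'})-\dim U .
\]
By hypothesis one of them is zero.

Let $E\subset\mathrm{H}^1(C,\C)$ be the sum of the isotypic components dual to
the constituents of all the $U'$. It is defined over $\Q$, and each of these
components lies in $\mathrm{H}^{1,0}$ or in $\mathrm{H}^{0,1}$. So the
Hermitian intersection form is definite on each component. The group $\cA$
preserves the components, this form, and a lattice in $E$. Its image in
$\GL(E)$ is thus bounded and discrete, hence finite. Since
$P(U)\subset E\otimes U$, the lemma follows.
\end{proof}

\begin{prop}\label{propfinite}
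In cases I, II and III the group $\cA$ acts on $\gr H(V_\beta)$ through a
finite group.
\end{prop}
\begin{proof}
By Lemma \ref{lemscalar} it is enough to treat the spaces $P(W_m)$. In these
cases every character in Lemma \ref{lembeta} has $\wt=1$. In cases II and III
its only other conjugate is the complex conjugate. In case I the substitution
$\z\mapsto\z^7$ fixes $t$ and exchanges the two characters, and the remaining
conjugates are their complex conjugates. So Lemma \ref{lemfinite} applies to
all the characters.

It remains to treat $W$ in case I. With $\omega=\z^4$, formula (\ref{matrixW})
gives the following matrices on $W$:
\[
\omega A=\begin{pmatrix}\omega&0\\-2\omega^2&\omega^2\end{pmatrix},\qquad
B=\begin{pmatrix}\omega^2&\omega\\0&\omega\end{pmatrix},\qquad
B\cdot\omega A=\begin{pmatrix}-1&1\\-2&1\end{pmatrix}.
\]
They lie in $\mathrm{SL}_2(\C)$ and have the projective orders $3,3,2$. The
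triangle group $\Delta(2,3,3)$ is finite, so they generate a finite group.
Hence $F$ has finite image in $\GL(W)$.

The eigenvalues of $g_1$ on $W$ are $\z^6,\z^2$. Those of $g_2$ and of $g_3$
are $1,\z^4$. Those of $h_1$ and of $h_2$ are $\z^2,\z^2$. Thus
\[
\wt(W)=\frac{8+4+4+4+4}{12}=2=\dim W .
\]
The module $W$ is defined over $\Q(\omega)$, so its only other conjugate is
$\overline W$. Lemma \ref{lemfinite} applies again.
\end{proof}

\subsection{The non-arithmetic case}
In case IV we use the two quotients
\[
Q_1=\Gamma/\langle\!\langle\tau_1\rangle\!\rangle,\qquad
Q_2=\Gamma/\langle\!\langle\tau_2^2,\tau_3^2\rangle\!\rangle .
\]

\begin{lem}\label{lemfactor}
In case IV each $\theta_{W_m}$ factors through $Q_1$ or $Q_2$.
\end{lem}
\begin{proof}
Condition (\ref{condition}) passes to the $W_m$, so $\theta_{W_m}$ factors
through $\Gamma$. On the two characters we have $\rho(g_1)=1$, and Lemma
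\ref{lemtwist}(2) applies to $\tau_1$ with $k=1$. On $W$ both $\rho(g_2)$ and
$\rho(g_3)$ have the eigenvalues $1$ and $\z^2=-t^{-1}$. So the same lemma
applies to $\tau_2$ and $\tau_3$ with $k=2$.
\end{proof}

\begin{lem}\label{lemquotient}
Each $Q_i$ has a quotient $\overline Q_i$ by a finite normal subgroup with the
following properties. The group $\overline Q_1$ is the triangle group
$\Delta(2,4,6)$, and $\overline Q_2$ contains
$\Delta(3,6,6)\times\Delta(3,6,6)$ with index four.
\end{lem}
\begin{proof}
Put $x_1=\infty$, $x_2=-1$, $x_3=1$ and $z_1=-z_2=\sqrt{-1}$. Take the discs
for $\tau_2,\sigma,\tau_3$ around the segments $[x_2,z_1]$, $[z_1,z_2]$,
$[z_2,x_3]$. The group $G$ is the two-strand braid group of the twice punctured
plane, that is, the Artin group of type $\widetilde C_2$ (see \cite{Al}):
\[
G=\langle\tau_2,\sigma,\tau_3\ :\ (\sigma\tau_i)^2=(\tau_i\sigma)^2\ (i=2,3),\
\tau_2\tau_3=\tau_3\tau_2\rangle .
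\]
The braid $\sigma\tau_2\sigma\tau_3$ carries $z_2$ once around the three other
finite punctures. The braid $\sigma\tau_2\tau_3$ is conjugate to the half turn
of $z_1,z_2$ along an ellipse enclosing $x_2$ and $x_3$. So, up to conjugation
and inversion,
\[
\tau_1=\sigma\tau_2\sigma\tau_3,\qquad\delta_1=(\sigma\tau_2\tau_3)^2,\qquad
\delta_2=(\sigma\tau_2)^2,\qquad\delta_3=(\sigma\tau_3)^2 .
\]
By Corollary \ref{presentation}, $\Gamma$ is obtained by imposing
\[
\sigma^6=\tau_1^6=\tau_2^4=\tau_3^4=\delta_1^6=\delta_2^{12}=\delta_3^{12}=1 .
\]

The relation $\tau_1=1$ means $\tau_3=\tau_2\delta_2^{-1}$. So $Q_1$ is
generated by $\sigma$ and $\tau_2$, and $\delta_2$ is a central element of
finite order. Put $\overline Q_1=Q_1/\langle\delta_2\rangle$. In this group
$\tau_3=\tau_2$ and $\sigma^6=\tau_2^4=(\sigma\tau_2)^2=1$. These relations give
$\sigma\tau_2^2=\tau_2^{-1}\sigma^{-1}\tau_2$, so they imply $\delta_1^6=1$,
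and they clearly imply the other relations too. Hence
$\overline Q_1=\Delta(2,4,6)$.

Next impose $\tau_2^2=\tau_3^2=1$ on $G$, and map the result onto $(\Z/2\Z)^2$
by killing $\sigma$. The kernel is generated by
\[
\sigma_1=\sigma,\qquad\sigma_2=\tau_2\tau_3\sigma\tau_3\tau_2,\qquad
\sigma_1'=\tau_2\sigma\tau_2,\qquad\sigma_2'=\tau_3\sigma\tau_3 .
\]
The braid relations and their conjugates say exactly that each $\sigma_i$
commutes with each $\sigma'_j$. So the kernel is a product of two free groups
of rank two. With $f=\sigma_1\sigma_2$ and $f'=\sigma_1'\sigma_2'$ we have
\[
\tau_1^2=ff',\qquad\delta_1=f,\qquad\delta_2=\sigma_1\sigma_1',\qquad
\delta_3=\sigma_1\sigma_2' .
\]
Hence $Q_2$ has a subgroup of index four which is the quotient of this product
by the relations
\[
\sigma_i^6=(\sigma_i')^6=1,\qquad f^6=1,\qquad f^3(f')^3=1 .
\]
The element $f^3=(f')^{-3}$ is central in this subgroup and has order at most
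two. It is also fixed by $\tau_2$ and $\tau_3$, which send $f$ to conjugates of
$f'$. So $\overline Q_2=Q_2/\langle f^3\rangle$ has the stated form.
\end{proof}

\section{Conclusion}
We can now prove the results announced in the introduction.

\vskip3mm
\noindent
{\bf ----- Residually torsion-free nilpotent lattices -----}
\par
Let $K$ be one of the fields $\Q(e^{2\pi\sqrt{-1}/12})$, $\Q(\sqrt{-1})$,
$\Q(\sqrt{-3})$. Let $\Psi$ be a Hermitian form on $K^3$ which has signature
$(2,1)$ at one archimedean place, and is definite at the other place if there
is one. Then $\PU(\Psi,\mathcal O_K)$ is a lattice in $\PU(2,1)$. It is
cocompact for the first field, and it is a Picard modular group for the other
two.

\begin{tm}\label{main}
Every lattice commensurable with $\PU(\Psi,\mathcal O_K)$ has a subgroup of
finite index which is residually torsion-free nilpotent.
\end{tm}
\begin{proof}
Let $\Gamma$ be the lattice of case I, II or III, according to $K$. By
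Proposition \ref{propfinite}, the kernel of the action of $\cA$ on
$\gr H(V_\beta)$ has finite index. Its image in $\Gamma$ has finite index, and
it is residually torsion-free nilpotent by Proposition \ref{propnilpotent}.

This property passes to subgroups. So by Remark \ref{remarith} it remains to
compare $\Psi$ with the form $\Psi'$ preserved by $\Gamma$. Applying an
automorphism of $K$ to $\Psi$, or multiplying it by a non-zero element of the
real subfield, does not change its unitary group up to isomorphism. We may thus
assume that $\Psi$ and $\Psi'$ have the same signature at each archimedean
place. Then $\kappa=\det\Psi'/\det\Psi$ is totally positive, and
$\det(\kappa\Psi)=\kappa^2\det\Psi'$. By Landherr's theorem, a Hermitian form
over $K$ is determined by its rank, its signatures and its determinant modulo
norms. So $\kappa\Psi\cong\Psi'$, and the two groups have isomorphic subgroups
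of finite index.
\end{proof}

\begin{cor}\label{cororder}
Each lattice in Theorem \ref{main} has a subgroup of finite index which is
bi-orderable, and which acts faithfully by orientation preserving $C^1$
diffeomorphisms on the closed interval and on the circle.
\end{cor}
\begin{proof}
Residually torsion-free nilpotent groups are bi-orderable. B.~Farb and
J.~Franks \cite{FF} proved that the finitely generated ones embed in
$\mathrm{Diff}^1_+([0,1])$ and in $\mathrm{Diff}^1_+(S^1)$.
\end{proof}

\begin{rem}
For the Picard modular groups $C^1$ cannot be replaced by $C^2$. Every subgroup
of finite index contains a non-abelian nilpotent group fixing a cusp, while
nilpotent groups of orientation preserving $C^2$ diffeomorphisms of the
interval or the circle are abelian (\cite{PT}, \cite{FF}).
\end{rem}

The fundamental group of the Cartwright--Steger surface \cite{CS} is one of the
lattices of Theorem \ref{main}, for the first field. A finitely generated group
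is residually torsion-free nilpotent exactly when it injects into its Malcev
completion. So we also obtain the following.

\begin{cor}
The Cartwright--Steger surface has a finite unramified covering whose
fundamental group injects into its Malcev completion.
\end{cor}

\vskip3mm
\noindent
{\bf ----- A left-orderable non-arithmetic lattice -----}
\par
\begin{tm}\label{nonarith}
The cocompact non-arithmetic Deligne--Mostow lattice in $\PU(2,1)$ with the
weights $\frac1{12}(4,4,5,5,6)$ has a subgroup of finite index which is locally
indicable, and hence left-orderable.
\end{tm}
\begin{proof}
We work in case IV. Let $\pi:\Gamma\to\overline Q_1\times\overline Q_2$ be the
natural homomorphism, and let $\mathcal K\subset\cA$ be the preimage of
$\ker\pi$. By Lemmas \ref{lemscalar}, \ref{lemfactor} and \ref{lemquotient},
the group $\mathcal K$ has finite image in $\GL(\gr H(V_\beta))$.

The image of $\cA$ in this linear group is finitely generated, because $G$ is
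finitely generated and $N$ acts through $T$. By Selberg's lemma there is a
subgroup $\cA_0\subset\cA$ of finite index whose image is torsion-free. Then
$\mathcal K\cap\cA_0$ acts trivially on $\gr H(V_\beta)$.

Let $\Gamma_0$ be the image of $\cA_0$ in $\Gamma$. The group
$\Gamma_0\cap\ker\pi$ is the image of $\mathcal K\cap\cA_0$, so it is
residually torsion-free nilpotent by Proposition \ref{propnilpotent}. The
triangle groups in Lemma \ref{lemquotient} are cocompact Fuchsian groups. After
replacing $\Gamma_0$ by a subgroup of finite index, we may therefore assume
that $\pi(\Gamma_0)$ lies in a product of three closed orientable surface
groups. Both $\Gamma_0\cap\ker\pi$ and $\pi(\Gamma_0)$ are then locally
indicable. This property is preserved by extensions, so $\Gamma_0$ is locally
indicable. It is left-orderable by the theorem of Burns and Hale \cite{BH}.
\end{proof}

\begin{rem}
We do not know whether the lattice of Theorem \ref{nonarith} is virtually
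bi-orderable. The results above also leave open the remaining commensurability
classes in $\PU(2,1)$ and the lattices in $\PU(n,1)$ for $n\ge3$.
\end{rem}

\begin{thebibliography}{BHW}
\bibitem[Ag]{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix
by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.
\bibitem[AS]{AS} I. Agol and M. Stover, \emph{Congruence RFRS towers}, with an
appendix by M. H. \c{S}eng\"un, Ann. Inst. Fourier 73 (2023), 307--333.
\bibitem[Al]{Al} D. Allcock, \emph{Braid pictures for Artin groups}, Trans.
Amer. Math. Soc. 354 (2002), 3455--3474.
\bibitem[BHW]{BHW} N. Bergeron, F. Haglund and D. T. Wise, \emph{Hyperplane
sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. 83 (2011),
431--448.
\bibitem[BH]{BH} R. G. Burns and V. W. D. Hale, \emph{A note on group rings of
certain torsion-free groups}, Canad. Math. Bull. 15 (1972), 441--445.
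\bibitem[CS]{CS} D. I. Cartwright and T. Steger, \emph{Enumeration of the 50
fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010), 11--13.
\bibitem[CW]{CW} C. Chevalley and A. Weil, \emph{\"Uber das Verhalten der
Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math.
Sem. Univ. Hamburg 10 (1934), 358--361.
\bibitem[CR]{CR} A. Clay and D. Rolfsen, \emph{Ordered groups and topology},
Grad. Stud. Math. 176, Amer. Math. Soc., 2016.
\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric
functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986),
5--89.
\bibitem[DH]{DH} B. Deroin and S. Hurtado, \emph{Non left-orderability of
lattices in higher rank semi-simple Lie groups}, arXiv:2008.10687.
\bibitem[FF]{FF} B. Farb and J. Franks, \emph{Groups of homeomorphisms of
one-manifolds, III: Nilpotent subgroups}, Ergodic Theory Dynam. Systems 23
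(2003), 1467--1484.
\bibitem[HN]{HN} K. Hiroe and H. Negami, \emph{Long--Moody construction of
braid representations and Katz middle convolution}, arXiv:2303.05770.
\bibitem[Ka]{Ka} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud.
139, Princeton Univ. Press, 1996.
\bibitem[Lo]{Lo} D. D. Long, \emph{Constructing representations of braid
groups}, Comm. Anal. Geom. 2 (1994), 217--238.
\bibitem[Ma]{Ma} I. Marin, \emph{Residual nilpotence for generalizations of
pure braid groups}, arXiv:1111.5601.
\bibitem[Mo]{Mo} G. D. Mostow, \emph{Generalized Picard lattices arising from
half-integral conditions}, Publ. Math. IH\'ES 63 (1986), 91--106.
\bibitem[PT]{PT} J. F. Plante and W. P. Thurston, \emph{Polynomial growth in
holonomy groups of foliations}, Comment. Math. Helv. 51 (1976), 567--584.
\bibitem[Py]{Py} P. Py, \emph{Coxeter groups and K\"ahler groups}, Math. Proc.
Cambridge Philos. Soc. 155 (2013), 557--566.
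\bibitem[Th]{Th} W. P. Thurston, \emph{Shapes of polyhedra and triangulations
of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.
\bibitem[Ul]{Ul} A. M. Uluda\u{g}, \emph{Covering relations between
ball-quotient orbifolds}, Math. Ann. 328 (2004), 503--523.
\end{thebibliography}

\end{document}
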